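\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\um}{\,\mu\mathrm{m}}
\newcommand{\hphi}{\widehat{\phi}}

\begin{document}
\title[]{Certified Detection of Signed Vortices in Thermal 2D Bose Gases at the Quantum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal density fluctuations hide the vortices of a two-dimensional (2D) Bose gas. Neural networks locate them with F1 scores of 0.72 to about 0.85 on synthetic data, but do not fix the absolute sign of circulation and offer no guarantee for a given image.
Here, we analyze a training-free detector that uses one image of the gas interfering with a reference condensate.
For an arbitrary background, it misreads the circulation around a loop with probability at most $e^{-N}$ times an algebraic factor, where $N$ is the atom number in the dimmest coarse-grained mode on the loop. We prove that no quantum measurement can guarantee a larger exponent.
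The detector also certifies its whole signed map, with 99\% confidence at realistic densities and with atom shot noise included.
For the interacting classical-field ensemble, on either side of the superfluid transition, we bound the mean position error per vortex by a length of the order of the thermal wavelength.
For a Gaussian thermal field, at the camera noise of the published benchmark, signed precision, recall and F1 all exceed 0.91.
All results are analytical, and all rely on the reference cloud.
\end{abstract}

\maketitle

\section{Introduction}

A 2D superfluid loses its stiffness when vortices of opposite circulation unbind, at the Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{BKT}. To follow this process in single realizations of an atomic gas, one needs both the positions and the signs of the vortices. Interference between two layers gives their average density \cite{interf}. An absorption image covers the whole plane, but phonons produce dips in it that resemble vortex cores.

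Convolutional neural networks (CNNs) find vortices reliably in cold condensates \cite{cold}. Sesodia \textit{et al.} \cite{Sesodia} extended them to the BKT regime, reaching precision 0.81, recall 0.65 and F1 score 0.72 on simulated images. Their detector gives no signs, and its individual detections in experimental images cannot be checked. Lee and Millis \cite{Lee} obtained precision near 0.8 and recall near 0.9 on simulated in-trap densities with a thermal background. About 90\% of their signs are correct, up to a global flip. Signs are also accessible through Bragg scattering \cite{Seo,Kath}, shearing interferometry \cite{Zhang}, iterative phase retrieval \cite{Ziv} and interference with a reference wave \cite{reference}. To our knowledge, none of these methods has a proven error rate in a thermal gas, and the best rate permitted by quantum mechanics has not been determined.

Here, we supply such rates for reference-wave detection and show that its error exponent is optimal. The readout is the matter-wave form of multiport homodyning \cite{Walker}, and several of our tools are also established. Topological degree is used to identify robust zeros in computational topology \cite{Edelsbrunner}, and Poinas and Bardenet \cite{Poinas} combined Rouch\'e's theorem with noise bounds to trap zeros of spectrograms. Theorem 1 adapts these ideas. Theorem 4 builds on the vortex statistics of Gaussian waves found by Berry and Dennis \cite{Berry} and Hannay \cite{Hannay}. The main new arguments are the quantum limit (Theorem 2) and the non-perturbative bound for the interacting gas (Theorem 3).

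Section \ref{sec:model} sets out the model and section \ref{sec:design} defines the detector. Section \ref{sec:results} states the guarantees and compares them with earlier scores, and section \ref{sec:summary} discusses their scope. Proofs are given in the appendices.

\section{Modeling the data}\label{sec:model}

\subsection{Field and ground truth}

A realization of the gas is a complex field $\psi$, which becomes $\psi_t$ after free expansion for a time $t\ge0$. As in \cite{Sesodia}, the true vortices are the phase singularities of the expanded field after a Gaussian blur $G$ of standard deviation $\sigma$. They are the zeros of
\begin{equation}\label{eq:phi}
\phi=G*\psi_t,\qquad \phi_{\mathbf k}=e^{-\sigma^2k^2/2-i\hbar tk^2/2m}\,\psi_{\mathbf k},
\end{equation}
and we retain their signs. We write $\beta=1/k_BT$, $\lambda^2=2\pi\hbar^2\beta/m$ and $g=\widetilde g\hbar^2/m$ for the inverse temperature, squared thermal wavelength and coupling. The phase-space density is $\mathcal D=n\lambda^2$.

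Numerical examples use the parameters of \cite{Sesodia}: $\lambda=0.85\um$, $\widetilde g=0.08$, pixel size $a=1\um$, a region of interest of radius $R=18\um$, and $8\le\mathcal D\le11.2$, so that $n$ is $11$--$15.5\um^{-2}$. That paper does not quote its blur width, and we take $\sigma=1\um$ unless stated otherwise.

\subsection{Readout and noise}

The expanded gas is mixed with a uniform reference of amplitude $\alpha$ into four outputs, which are recorded in one image. Their densities satisfy
\begin{equation}\label{eq:ports}
I_j=\tfrac14|\psi_t+i^j\alpha|^2,\qquad \frac1\alpha\sum_{j=0}^3 i^jI_j=\psi_t .
\end{equation}
The term $|\psi_t|^2$, which contains the misleading dips, cancels exactly. An unknown global phase of the reference has no effect on the vortices. We assume that the imaging resolves the scale $\sigma$.

The measured combination is $Y=\psi_t+\text{noise}$. We model the noise as white, circular and Gaussian, with variance $\nu$ in each normalized mode. Two values of $\nu$ are relevant.

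\textit{Camera noise.} The benchmark of \cite{Sesodia} adds Gaussian noise of $0.03$ times full scale to each pixel and contains no atom shot noise. Let the peak density be $n_{\max}$ and choose $\alpha^2=n_{\max}$. Each output then has the same full scale as the original image, and $\nu=4(0.03\,n_{\max})^2a^2/\alpha^2$. Taking $n_{\max}=30\um^{-2}$, about twice the largest mean density, gives $\nu\le0.11$.

\textit{Atom shot noise.} In the coherent state $|\psi\rangle$, the atoms in the outputs form independent Poisson processes of intensities $I_j$. For a test function $f$,
\begin{align}
\ln\E\, e^{i\,\mathrm{Re}\langle f,Y\rangle}&=\sum_j\int I_j\left(e^{i\,\mathrm{Re}(i^j\bar f)/\alpha}-1\right)\nonumber\\
&=i\,\mathrm{Re}\langle f,\psi_t\rangle-\tfrac14\|f\|^2+O(\alpha^{-2}).
\end{align}
For a strong reference the Gaussian model therefore becomes exact, with $\nu=1$. Mixtures of coherent states are covered by conditioning on $\psi$.

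\section{Detector design}\label{sec:design}

The detector computes $\hphi=G*Y=\phi+\eta$. The error $\eta$ is independent of the gas, with
\begin{equation}\label{eq:cov}
\E\,\eta(\mathbf r)\bar\eta(\mathbf r')=\epsilon^2e^{-|\mathbf r-\mathbf r'|^2/4\sigma^2},\qquad \epsilon^2=\frac{\nu}{4\pi\sigma^2}.
\end{equation}
Its \textit{detections} are the zeros of $\hphi$, signed by their phase winding.

It also produces a \textit{certified map} of a disc $\Omega$ of radius $R$. For a threshold $\tau$, the \textit{dark set} is $\{|\hphi|<\tau\epsilon\}$. An \textit{island} is a connected component of the dark set whose closure lies inside $\Omega$. Each island is reported with the net charge of the detections in it. Components that reach the edge of $\Omega$ are marked undecided.

\section{Results}\label{sec:results}

\subsection{Guarantees for an arbitrary background}

For a smooth simple loop $\Gamma$ of length $L$, define
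\begin{equation}
N_\Gamma=4\pi\sigma^2\min_\Gamma|\phi|^2 .
\end{equation}
This is the smallest mean atom number in a Gaussian mode centered on $\Gamma$.

\begin{theorem}
The following hold for every field $\psi$.

(a) If $N_\Gamma>0$, the winding numbers of $\hphi$ and $\phi$ on $\Gamma$ differ with probability at most
\begin{equation}\label{eq:loop}
\left(1+\frac L\sigma\sqrt{\frac{N_\Gamma}{2\pi\nu}}\right)e^{-N_\Gamma/\nu}.
\end{equation}

(b) Except with probability at most
\begin{equation}\label{eq:image}
\left(1+\frac{\sqrt{2\pi}R\tau}{\sigma}+\frac{R^2\tau\sqrt{1+\tau^2}}{2\sigma^2}\right)e^{-\tau^2},
\end{equation}
every true vortex in $\Omega$ lies in the dark set, the reported charge of every island equals its true net charge, and $|\phi|<2\tau\epsilon$ throughout the dark set in $\Omega$.
\end{theorem}

Consider atom shot noise, $\nu=1$, and a circle of radius $1\um$ enclosing one vortex. Suppose that $|\phi|^2\ge0.54\um^{-2}$ on the circle, which is less than 5\% of the mean density. By (\ref{eq:loop}), a detection of the correct sign lies inside the circle with probability above 0.99. If $|\phi|^2\ge2\um^{-2}$, the failure probability is below $2\times10^{-10}$. Nothing else about the phonons matters.

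For $\tau^2=12.5$, the bound (\ref{eq:image}) is below $0.009$ and the dark set is $\{|\hphi|^2<1.0\um^{-2}\}$. In more than 99\% of images the certified map then has no false positive and no wrong sign, since every island of charge $q$ contains at least $|q|$ true vortices of that sign. Apart from the undecided edge components, it omits only vortices that cancel against an opposite partner in the same island. This guarantee needs no simulation of the gas and also holds out of equilibrium.

\subsection{The quantum limit}

At $\nu=1$, the bound (\ref{eq:loop}) is at most $Ce^{-cN_\Gamma}$ for every $c<1$ and a suitable $C$. No use of squeezing, adaptive readout or post-processing improves this exponent.

\begin{theorem}
Fix $\Gamma$. Suppose that a quantum measurement on $|\psi\rangle$ returns the winding number of $\phi$ on $\Gamma$ with error probability at most $Ce^{-cN_\Gamma}$, for all $\psi\in L^2(\mathbb R^2)$ with $N_\Gamma>0$. Then $c\le1$. If the measurement uses only a density image of $\psi_t$, no $c>0$ is possible.
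\end{theorem}

The optimal exponent is thus exactly one per atom in the dimmest mode. The theorem concerns guarantees valid for all fields, so it does not prevent a network from performing well on the ensemble used to train it.

\subsection{The interacting gas}

We next bound the error over all vortices, including tight pairs for which $N_\Gamma$ is small. We use the grand-canonical classical-field ensemble of \cite{Sesodia}, with a periodic square in place of the round box. On a square lattice, $\psi$ has weight $e^{-S}$, where
\begin{equation}\label{eq:gibbs}
S=\beta\sum_{\mathbf k}(E_{\mathbf k}-\mu)|\psi_{\mathbf k}|^2+\frac{\beta g}2\int|\psi|^4 .
\end{equation}
Here $g>0$, $\mu\ge0$, and $0\le E_{\mathbf k}\le\hbar^2k^2/2m$ is the finite-difference dispersion. The fields $\phi$ and $\eta$ are built from the wave vectors in the interior of the Brillouin zone. Let $M_p$ be the average of $k^p$ over these vectors with weight $e^{-\sigma^2k^2}$.

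We pair off all true vortices and detections. A true vortex may be paired with a detection of the same sign, and two true vortices, or two detections, may be paired if their signs are opposite. Let $W$ be the least possible total distance between partners. Thus $W$ charges a found vortex for its displacement, and a missed or spurious dipole for its size.

\begin{theorem}
Let $\widehat N$ be the number of detections. For the ensemble (\ref{eq:gibbs}), at any temperature and system size, $\E W\le\ell\,\E\widehat N$ with
\begin{equation}\label{eq:ell}
\ell=1.07\sqrt{\nu\left(\frac{\lambda^2M_4}{2M_2^2}+\frac{3\widetilde g\,\mathcal D_*}{M_2}\right)}.
\end{equation}
Here $\mathcal D_*=n_*\lambda^2$, and $n_*$ is the mean in-trap density around a detection, defined in (\ref{eq:nstar}).
\end{theorem}

When $\sigma$ lies well between the lattice spacing and the system size, $M_2\to\sigma^{-2}$ and $M_4\to2\sigma^{-4}$, so that
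\begin{equation}
\ell=1.07\sqrt{\nu\,(\lambda^2+3\widetilde g\,\mathcal D_*\sigma^2)}.
\end{equation}
We do not compute $\mathcal D_*$, but (\ref{eq:apriori}) bounds it through the equation of state. If it equals the largest bulk value, 11.2, then $\ell=0.66\um$ at $\nu=0.11$ and $\ell=2.0\um$ at $\nu=1$. Doubling $\mathcal D_*$ raises these values by about a third. For comparison, the vortex count reported in \cite{Sesodia} corresponds to a mean spacing of about $8\um$.

\subsection{Precision, recall and F1}

The usual scores can be bounded explicitly for a Hartree-Fock gas. This is a circular Gaussian field in the plane with occupations $n_{\mathbf k}=4\pi/[\lambda^2(k^2+k_0^2)]$. It has fully developed density fluctuations but no BKT transition.

We accept off-by-one pixel errors, as in \cite{Sesodia,Lee}. We also require a one-to-one match and the correct absolute sign, and we count every vortex. Scores are formed from the mean numbers per unit area of true positives, false positives (FP) and false negatives (FN).

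\begin{theorem}
Let $d^2=\nu\lambda^2/2\pi$, $f=1-k_0^2\sigma^2\ln(1+k_0^{-2}\sigma^{-2})$ and
\begin{equation}\label{eq:score}
\mathcal E=\frac1f\left[\frac{\sqrt3}{\pi}\,\frac d\sigma\sqrt{1+\frac{d^2}{\sigma^2}}+\frac{d^2}{4\sigma^2}+\frac{d^2}{a^2}\right].
\end{equation}
Then recall and F1 are at least $1-\mathcal E$, and precision is at least $(1-\mathcal E)/(1+d^2/2f\sigma^2)$.
\end{theorem}

Table \ref{tab:f1} evaluates the bound using the Bose equation of state $\lambda^2k_0^2/4\pi=-\ln(1-e^{-\mathcal D})$. At $\sigma=1\um$ and $\nu=0.11$, all three scores exceed 0.91. The unsigned F1 scores of \cite{Sesodia} and \cite{Lee} are 0.72 and about 0.85. Those benchmarks omit atom shot noise, so the first row is the relevant one, although each was obtained on its own interacting ensemble.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\br
Noise & $\sigma=0.5\um$ & $\sigma=1\um$ & $\sigma=2\um$\\
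\mr
Camera noise, $\nu=0.11$ & 0.84 & 0.91 & 0.95\\
Atom shot noise, $\nu=1$ & 0.31 & 0.64 & 0.76\\
\br
\end{tabular}
\caption{Lower bounds on the signed F1 score from Theorem 4, valid for $\mathcal D\ge8$.}
\label{tab:f1}
\end{table}

\section{Summary \& outlook}\label{sec:summary}

We have shown that one interferometric image yields a signed vortex map with a proven confidence level, whatever the phononic background. Its error exponent is the largest that quantum mechanics allows. We have also bounded the mean error per vortex in the interacting ensemble, and obtained signed scores above 0.91 for a Gaussian thermal field at the camera noise of \cite{Sesodia}.

There are three limitations. First, the method needs a reference of known phase profile, so it cannot be applied to existing density images. Multi-output imaging \cite{Kath} and a quasi-uniform reference \cite{Zhang} have been demonstrated separately in 2D gases. Second, our treatment of shot noise is exact only for a strong reference. Third, we have not proved a numerical F1 score for the interacting ensemble, and we have not rescored the data of \cite{Sesodia}. Such a proof would need a bound on how often noise creates or removes tight pairs in that ensemble.

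Theorem 3 already controls the observables most relevant to BKT physics. For any function $h$, the error in the signed sum $\sum_iq_ih(\mathbf r_i)$ over vortices is at most $W\max|\nabla h|$. Long-wavelength charge fluctuations, which distinguish bound from free vortices, can therefore be measured with a known error.

\section{Data availability statement}

No experimental or simulated data were generated. Our numerical values are evaluations of the stated formulas.

\appendix

\section{Proof of Theorem 1}

We use the Kac-Rice formula \cite{AW} throughout. For a smooth nondegenerate random map $F$, the expected measure of the zero set has density $\E[\delta(F)\,\mathrm{Jac}\,F]$, where $\mathrm{Jac}\,F=\sqrt{\det(DF\,DF^T)}$. Weights depending on the local field may be included. For complex numbers we write $z\times z'=\mathrm{Im}(\bar zz')$.

Let $u=|\eta|/\epsilon$, which has density $2ue^{-u^2}$. By (\ref{eq:cov}), at any point the derivatives $u_x$ and $u_y$ are centered Gaussians of variance $1/4\sigma^2$, independent of each other and of $\eta$. If $u$ reaches $\tau$ on a loop, it either starts at or above $\tau$ or crosses upwards. Counting crossings gives
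\begin{equation}\label{eq:rice}
P\left(\max_\Gamma u\ge\tau\right)\le e^{-\tau^2}+L\,\frac{2\tau e^{-\tau^2}}{2\sigma\sqrt{2\pi}} .
\end{equation}
Take $\tau^2=N_\Gamma/\nu$. If $u<\tau$ on $\Gamma$, then $|\eta|<|\phi|$ there. The field $\phi+s\eta$ then has no zero on $\Gamma$ for $0\le s\le1$, so its winding number is constant. This proves (a).

For (b) we use Mercadier's record method \cite{Mercadier}. Suppose that $u<\tau$ on $\partial\Omega$ but not throughout $\Omega$. At a lowest point of $\{u\ge\tau\}\cap\Omega$ we have $u=\tau$, $u_x=0$, $u_y\ge0$ and $u_{xx}\le0$. The Jacobian of $(u,u_x)$ at such a point is $|u_yu_{xx}|$.

Rotate the phase so that $\eta/\epsilon=X+iX'$ is positive at the point. Then $u_{xx}=X_{xx}+X_x'^2/\tau\ge X_{xx}$. Given $X=\tau$, the variable $X_{xx}$ has mean $-\tau/2\sigma^2$ and variance $1/4\sigma^4$, and is independent of the first derivatives. The negative part of $u_{xx}$ therefore has mean at most $\sqrt{1+\tau^2}/2\sigma^2$. The density of $u_x$ at zero, multiplied by $\E(u_y)_+$, equals $1/2\pi$. The expected number of such points is thus at most
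\begin{equation}
\pi R^2\cdot2\tau e^{-\tau^2}\cdot\frac1{2\pi}\cdot\frac{\sqrt{1+\tau^2}}{2\sigma^2}.
\end{equation}
Adding (\ref{eq:rice}) for $\partial\Omega$ shows that $|\eta|<\tau\epsilon$ throughout $\Omega$, except with probability (\ref{eq:image}).

On this event, $\phi=0$ implies $|\hphi|<\tau\epsilon$, and $|\hphi|<\tau\epsilon$ implies $|\phi|<2\tau\epsilon$. On the boundary of an island $|\hphi|=\tau\epsilon>|\eta|$, so $\hphi-s\eta$ does not vanish there for $0\le s\le1$. By homotopy invariance of the degree, $\hphi$ and $\phi$ have the same net charge in the island. \hfill$\square$

\section{Proof of Theorem 2}

We may assume $c>0$ and $C\ge1$. Write $\Phi[\psi]=\sqrt{4\pi}\,\sigma\phi$, so that $N_\Gamma=\min_\Gamma|\Phi|^2$.

The functions $\Phi[\psi]$ are dense among continuous functions on $\Gamma$. Indeed, a complex measure on $\Gamma$ that annihilates them all has zero Fourier transform, because the multiplier in (\ref{eq:phi}) never vanishes.

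Fix $\mathbf r_0\in\Gamma$, and let $v$ be the unit vector with $\Phi[\psi](\mathbf r_0)=\langle v,\psi\rangle$. Then $\Phi[v]=h$, where $h(\mathbf r)=e^{-|\mathbf r-\mathbf r_0|^2/4\sigma^2}$.

\textit{A family of fields.} Choose $b>2$ with $Ce^{-c(b-1)^2}\le1/2$. Given $H>b$, take an arc of $\Gamma$ around $\mathbf r_0$ on which $H(1-h)\le1$. Define a continuous function $\Phi_*$ equal to $H$ off the arc. On the arc, it runs along the real axis from $H$ to $b$, once around the circle of radius $b$, and back to $H$. Choose $\psi_0$ with $|\Phi[\psi_0]-\Phi_*|\le1$ on $\Gamma$. This field has winding number one and $N_\Gamma\ge(b-1)^2$.

Now let $\mathrm{Re}\,\zeta\ge0$ and $b+2<|\zeta|\le H$. Off the arc, $|\Phi_*+\zeta h|\ge H$. On the arc, $|\Phi_*+\zeta|\ge|\zeta|-b$ and $|\zeta h-\zeta|\le1$. Hence
\begin{equation}
|\Phi[\psi_0+\zeta v]|\ge|\zeta|-b-2\quad\text{on }\Gamma .
\end{equation}
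The same estimate holds while we remove the approximation error and contract the circle, within its disc, to the point $b$. The resulting curve has positive real part, so $\psi_0+\zeta v$ has winding number zero.

\textit{Subharmonicity.} Let $\Pi$ be the measurement operator for the answer ``one'', and put $Q(\zeta)=\langle\psi_0+\zeta v|\Pi|\psi_0+\zeta v\rangle$. Then $Q\le1$ and $Q(0)\ge1/2$. For the values of $\zeta$ just considered, $Q(\zeta)\le Ce^{-c(|\zeta|-b-2)^2}$. With $D$ the displacement operator and $a_v^\dagger$ the creation operator of $v$,
\begin{equation}
e^{|\zeta|^2}Q(\zeta)=\left\|\Pi^{1/2}D(\psi_0)\,e^{\zeta a_v^\dagger}|0\rangle\right\|^2 .
\end{equation}
This is the squared norm of an entire vector-valued function, so $|\zeta|^2+\ln Q(\zeta)$ is subharmonic.

Take $p>0$ and $Z>b+2$, and set $H=(2p+1)Z$. The circle $\zeta=Z[p+(p+1)e^{i\theta}]$ encloses the origin, and $Z\le|\zeta|\le H$ on it. Its Poisson measure seen from the origin is $(2p+1)Z^2\,d\theta/(2\pi|\zeta|^2)$. Let $q_p$ be the fraction of angles with $\mathrm{Re}\,\zeta\ge0$, that is, with $\cos\theta\ge-p/(p+1)$. A subharmonic function is bounded by its Poisson integral, so
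\begin{equation}
-\ln2\le\ln C+(2p+1)Z^2\left[1-c\,q_p\left(1-\frac{b+2}Z\right)^2\right].
\end{equation}
The field $\psi_0$ depends on $Z$, but $b$ and $C$ do not. Letting $Z\to\infty$ gives $cq_p\le1$. Since $q_p\to1$ as $p\to\infty$, we obtain $c\le1$.

\textit{Density images.} Take a field with winding number one, and a second field whose expanded form is $|\psi_t|$. Their atom positions have identical statistics, but the second has $\phi>0$ and winding number zero. The two error probabilities therefore sum to at least one. Multiplying both fields by a large constant sends both values of $N_\Gamma$ to infinity, which excludes $c>0$. \hfill$\square$

\section{Proof of Theorem 3}

We switch on the noise continuously and compare the distance traveled by the zeros with their final number. Two integrations by parts make this possible without knowing the vortex density.

\textit{Local coordinates.} Fix a point and any orthogonal axes $x,y$. By the square symmetry of the wave vectors, there are orthonormal modes $v_0,v_1,v_2$ with amplitudes $z_i=\langle v_i,\psi\rangle$ such that, at this point,
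\begin{equation}
\phi=c_0z_0,\qquad\phi_x=c_1z_1,\qquad\phi_y=c_1z_2,\qquad c_1^2=c_0^2M_2/2 .
\end{equation}
Each mode has kinetic energy at most $\hbar^2M_4/(2mM_2)$, where for $v_0$ we use $M_2^2\le M_4$. The variables $\eta,\eta_x,\eta_y$ are independent circular Gaussians of variances $\epsilon^2=\nu c_0^2$, $\nu c_1^2$ and $\nu c_1^2$.

Let $\gamma(z)=e^{-|z|^2/\epsilon^2}/\pi\epsilon^2$, $w=\gamma(\phi)|\hphi_x|$ and $J=\E w$. We write $\E_w$ for the expectation reweighted by $w/J$. This conditions on $\hphi=0$, with weight $|\hphi_x|$. Define
\begin{equation}\label{eq:nstar}
n_*=\sup\ \E_w\int|v_i|^2|\psi|^2 ,
\end{equation}
where the supremum is over the point, the axes and $i\in\{0,2\}$.

For real $r$, the coefficient of $r^2$ in $|\psi+rv|^4$ is at most $6|\psi|^2|v|^2$. Since $\mu\ge0$, the second derivative of $S$ along any unit direction in the $z_0$ or $z_2$ plane satisfies
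\begin{equation}\label{eq:kappa}
\E_wS''\le2\kappa,\qquad\kappa=\frac{\lambda^2M_4}{4\pi M_2}+\frac{3\widetilde g\,\mathcal D_*}{2\pi}.
\end{equation}
This holds even if the direction depends on $\hphi_x$.

\textit{Paths of the zeros.} Let $F=\phi+s\eta$ for $0\le s\le1$. The $\mathbf k=0$ amplitude shifts $F$ by a constant and has a conditional density. By Sard's theorem, the zero set is almost surely a union of smooth closed curves and arcs, with the arcs ending transversally on $s=0$ or $s=1$.

The tangent is $\nabla\mathrm{Re}F\times\nabla\mathrm{Im}F$, and the sign of its $s$ component is the vortex charge. The arcs therefore provide an allowed pairing, and $W$ is at most their length projected on the plane. This length is $\pi/2$ times the average of $\int|dy|$ over the orientation of the axes.

By Kac-Rice, the mean of $\int|dy|$ per unit area is
\begin{equation}
j=\int_0^1ds\;\E\big[\delta(F)\,|F_x\times\eta|\big]=\int_0^1\frac{ds}{s^3}\,\E\big[\gamma(\phi/s)\,|(\phi_x+s\eta_x)\times\phi|\big].
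\end{equation}
Averaged over $\eta_x$, the last factor is even and convex in $s$, so we may bound it by its value at $s=1$. Put $u=\phi/\epsilon=z_0/\sqrt\nu$, and let $\vartheta$ be the angle from $\hphi_x$ to $u$. Since $\int_0^1s^{-3}e^{-|u|^2/s^2}ds=e^{-|u|^2}/(2|u|^2)$,
\begin{equation}
j\le\frac{\epsilon J}2\,\E_w\frac{|\sin\vartheta|}{|u|}.
\end{equation}

\textit{Upper bound on the path length.} Let $\chi(\vartheta)=1-\cos\vartheta-2\vartheta/\pi$ on $[0,\pi]$, extended with period $\pi$. Its extrema lie at $\sin\vartheta=2/\pi$, so $|\chi|<0.211$. In the $u$ plane, the vector field $\mathbf V=(2/\pi)\mathbf e_r+\chi\,\mathbf e_\vartheta$ has $|\mathbf V|<0.671$ and divergence $|\sin\vartheta|/|u|$.

Under $\E_w$, with the other amplitudes and $\eta_x$ fixed, $u$ has density proportional to $e^{-U}$, where $U=|u|^2+S$. Integration by parts and (\ref{eq:kappa}) give
\begin{equation}
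\E_w\,\mathrm{div}\mathbf V=\E_w\mathbf V\cdot\nabla U,\qquad\E_w|\nabla U|^2=\E_w\nabla^2U\le4(1+\nu\kappa).
\end{equation}
The Cauchy-Schwarz inequality now yields
\begin{equation}\label{eq:upper}
j\le0.671\,J\,c_0\sqrt{\nu(1+\nu\kappa)}.
\end{equation}

\textit{Lower bound on the number of detections.} The density of detections is
\begin{equation}
\widehat\rho=\E\big[\gamma(\phi)|\hphi_x\times\hphi_y|\big]=Jc_1\,\E_w|X_1+X_2| ,
\end{equation}
where $X_1$ and $X_2$ are the components of $z_2$ and $\eta_y/c_1$ perpendicular to $\hphi_x$. The weight $w$ depends on neither. Hence $X_2$ is an independent Gaussian of variance $\nu/2$.

Let $I=\int P'^2/P$ denote the Fisher information of a density $P$. Taking a marginal does not increase it, so $I(X_1)\le\E_wS'^2=\E_wS''\le2\kappa$. Stam's inequality \cite{Stam} states that $1/I$ is superadditive for sums of independent variables. It gives
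\begin{equation}
\frac1{I(X_1+X_2)}\ge\frac1{2\kappa}+\frac\nu2=\frac{1+\nu\kappa}{2\kappa}.
\end{equation}

The ground-state energy of $-\partial_x^2+\theta|x|$ is $e_0\theta^{2/3}$, where $-e_0=-1.0187\ldots$ is the first zero of $\mathrm{Ai}'$. For a variable $X$ with density $P$, the trial state $\sqrt P$ gives $I/4+\theta\,\E|X|\ge e_0\theta^{2/3}$ for all $\theta>0$. Optimizing over $\theta$ gives $\E|X|\ge(16e_0^3/27I)^{1/2}>0.791/\sqrt I$. Therefore
\begin{equation}\label{eq:lower}
\widehat\rho\ge0.791\,J\,c_1\sqrt{\frac{1+\nu\kappa}{2\kappa}}.
\end{equation}
The unknown $J$ cancels between (\ref{eq:upper}) and (\ref{eq:lower}), leaving $j\le1.70\sqrt{\nu\kappa/M_2}\;\widehat\rho$. We multiply by $\pi/2$, average over orientations and integrate over the sample to obtain (\ref{eq:ell}). \hfill$\square$

\textit{Size of $n_*$.} Let $T=\int|v_i|^2|\psi|^2$ and $\Lambda=\ln(\E w^2/J^2)$. Jensen's inequality gives $\theta\,\E_wT\le\ln\E e^{\theta T}+\Lambda$ for $\theta>0$. For $\theta=\beta\Delta/\max|v_i|^2$, the factor $e^{\theta T}$ raises the local chemical potential by at most $\Delta$. By Ginibre's inequality \cite{Ginibre}, site densities of the finite-difference model are positively correlated, so they increase with every local chemical potential. Hence $\ln\E e^{\theta T}\le\theta\,n(\mu+\Delta)$, where $n(\mu)$ is the mean density. For every $\Delta>0$,
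\begin{equation}\label{eq:apriori}
n_*\le n(\mu+\Delta)+\frac{\sup\left(\Lambda\max|v_i|^2\right)}{\beta\Delta}.
\end{equation}
The rarity of vortices enters only through the logarithm $\Lambda$.

\section{Proof of Theorem 4}

Let $a_i$ and $b_i$ be the variances of $\mathrm{Re}\,\partial_x^i\phi$ and $\mathrm{Re}\,\partial_x^i\eta$. Those of $F=\phi+s\eta$ are $A_i=a_i+s^2b_i$. We integrate the spectra, using the standard bound $\int_0^\infty e^{-y}(y+x)^{-1}dy\le\ln(1+1/x)$, to find
\begin{equation}\label{eq:moments}
b_1=\frac{b_0}{2\sigma^2},\qquad b_2=\frac{3b_0}{4\sigma^4},\qquad a_1\ge\frac{fb_0}{d^2},\qquad a_2\le\frac{3b_0}{4\sigma^2d^2}.
\end{equation}
Since $n_{\mathbf k}$ decreases with $k$, we also have $a_1/a_0\le A_1/A_0\le b_1/b_0$.

At a point, the first spatial derivatives of $F$ are independent of $F$, $\eta$ and the second derivatives. The probability density of $F$ at zero is $p_s=1/2\pi A_0\le p_0$, and the density of zeros is $\rho_s=p_sA_1$ \cite{Berry}. Consequently
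\begin{equation}\label{eq:rho}
\rho_0\le\rho_1\le\rho_0\left(1+\frac{d^2}{2f\sigma^2}\right).
\end{equation}

Follow each true vortex upwards in $s$, and each detection downwards, until it reaches the other end or meets a turning point, where a pair is created or annihilated. These branches have finite length, by stationarity and the finiteness of the mean length per unit area. The branches that get through define a one-to-one matching that preserves signs. Each turning point stops at most two branches.

\textit{Turning points.} These are the zeros of $(F,\partial_eF)$ in the variables $(x,y,s,\theta)$, where $e$ is the direction at angle $\theta\in[0,\pi)$ (compare \cite{Hannay}). Let $F_\perp$ be the derivative perpendicular to $e$. The Jacobian is $|F_\perp\times\eta|\,|F_\perp\times\partial_e^2F|$, so the rate per unit area and unit $s$ is
\begin{equation}
\pi\cdot p_s\cdot\frac1{2\pi A_1}\cdot2A_1\cdot\E|XX'|=p_s\,\E|XX'| .
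\end{equation}
Here $X$ and $X'$ are the components of $\eta$ and $\partial_e^2F$ perpendicular to $F_\perp$, conditioned on $F=0$. They are centered Gaussians with variances at most $b_0$ and $a_2+b_2$. Their covariance $s(b_0A_1/A_0-b_1)$ has modulus at most $sb_1$. Splitting $X'$ into a multiple of $X$ and an independent part gives
\begin{equation}\label{eq:fold}
\E|XX'|\le\frac2\pi\sqrt{b_0(a_2+b_2)}+sb_1 .
\end{equation}

\textit{Displacements.} By stationarity we may average over the offset of the pixel grid. A branch with net displacement $\Delta y$ then ends at least two rows from its start with probability at most
\begin{equation}
\left(\frac{|\Delta y|}a-1\right)_+\le\int_0^1\left(\frac1a\left|\frac{dy}{ds}\right|-1\right)_+ds .
\end{equation}
Along a branch, $|dy/ds|=|F_x\times\eta|/|F_x\times F_y|$. Summed over branches, the integrand has mean per unit area at most
\begin{equation}\label{eq:shift}
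\E\left[\delta(F)\left(\frac{|F_x\times\eta|}a-|F_x\times F_y|\right)_+\right]\le p_s\sqrt{\frac{\pi A_1}2}\,\frac{b_0/a^2}{\sqrt{2\pi A_1}}=\frac{p_sb_0}{2a^2}.
\end{equation}
We have used $\E|F_x|=\sqrt{\pi A_1/2}$, the bound $(2\pi A_1)^{-1/2}$ on the density of a component of $F_y$, and $\int(c-|x|)_+dx=c^2$ for $c\ge0$. Columns contribute the same amount. Each match rejected for its displacement causes two errors.

Integrating (\ref{eq:fold}) and (\ref{eq:shift}) over $s$ and inserting (\ref{eq:moments}), we obtain
\begin{equation}
\mathrm{FP}+\mathrm{FN}\le2p_0\left[\frac2\pi\sqrt{b_0(a_2+b_2)}+\frac{b_1}2+\frac{b_0}{a^2}\right]\le2\mathcal E\rho_0 .
\end{equation}
By (\ref{eq:rho}), $\mathrm{F1}=1-(\mathrm{FP}+\mathrm{FN})/(\rho_0+\rho_1)\ge1-\mathcal E$. Also $\mathrm{FP}-\mathrm{FN}=\rho_1-\rho_0\ge0$, so $\mathrm{FN}\le\mathcal E\rho_0$, which bounds the recall. Precision equals recall times $\rho_0/\rho_1$, and (\ref{eq:rho}) completes the proof. \hfill$\square$

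\section*{References}
\begin{thebibliography}{99}
\bibitem{BKT} Berezinskii V L 1972 \textit{Sov. Phys. JETP} \textbf{34} 610; Kosterlitz J M and Thouless D J 1973 \textit{J. Phys. C} \textbf{6} 1181
\bibitem{interf} Hadzibabic Z \textit{et al.} 2006 \textit{Nature} \textbf{441} 1118; Sunami S \textit{et al.} 2022 \textit{Phys. Rev. Lett.} \textbf{128} 250402
\bibitem{cold} Metz F, Polo J, Weber N and Busch T 2021 \textit{Mach. Learn.: Sci. Technol.} \textbf{2} 035019; Kim M \textit{et al.} 2023 \textit{Mach. Learn.: Sci. Technol.} \textbf{4} 045017
\bibitem{Sesodia} Sesodia M, Sunami S, Chang E, Rydow E, Foot C J and Beregi A 2025 \textit{Mach. Learn.: Sci. Technol.} \textbf{6} 015067 (arXiv:2410.13829)
\bibitem{Lee} Lee J and Millis A J 2026 arXiv:2604.09528
\bibitem{Seo} Seo S W, Ko B, Kim J H and Shin Y 2017 \textit{Sci. Rep.} \textbf{7} 4587
\bibitem{Kath} Kath E, Duch\^ene J, Jang H, Arrouas F, Strobel H and Oberthaler M K 2026 arXiv:2611.31502
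\bibitem{Zhang} Zhang Y \textit{et al.} 2026 arXiv:2611.26608
\bibitem{Ziv} Ziv R, Patsyk A, Lumer Y, Sagi Y, Eldar Y C and Segev M 2022 arXiv:2211.11668
\bibitem{reference} Inouye S \textit{et al.} 2001 \textit{Phys. Rev. Lett.} \textbf{87} 080402; Krasionov I \textit{et al.} 2026 arXiv:2601.22719
\bibitem{Walker} Walker N G and Carroll J E 1986 \textit{Opt. Quantum Electron.} \textbf{18} 355
\bibitem{Edelsbrunner} Edelsbrunner H, Morozov D and Patel A 2011 \textit{Found. Comput. Math.} \textbf{11} 345
\bibitem{Poinas} Poinas A and Bardenet R 2025 arXiv:2507.13829
\bibitem{Berry} Berry M V and Dennis M R 2000 \textit{Proc. R. Soc. A} \textbf{456} 2059
\bibitem{Hannay} Hannay J H 2017 arXiv:1702.04260
\bibitem{AW} Aza\"is J-M and Wschebor M 2009 \textit{Level Sets and Extrema of Random Processes and Fields} (Hoboken: Wiley) ch 6
\bibitem{Mercadier} Mercadier C 2006 \textit{Adv. Appl. Probab.} \textbf{38} 149
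\bibitem{Stam} Stam A J 1959 \textit{Inf. Control} \textbf{2} 101
\bibitem{Ginibre} Ginibre J 1970 \textit{Commun. Math. Phys.} \textbf{16} 310
\end{thebibliography}

\end{document}
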